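\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[New exponents for sets avoiding right angles]{New exponents for sets avoiding right angles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that if $q=p^r$ is an odd prime power, then a subset of $\F_q^n$ with no right angle has $O(n^{2r(p-1)/3})$ elements. The best earlier bound was $O(n^{q-2})$, due to Bursics, Matolcsi, Pach and Schrettner. An analogous bound is obtained in characteristic two.

Over prime fields we also raise the exponent in the lower bound from about $p/3$ to $\lfloor 2p/5\rfloor$. This shows that sets whose squared distances form a sum-free set are not extremal in general. Together with a construction for prime powers, our results determine the exponent up to a factor of two whenever $p\ge 5$. For $q=5,8,9$ the exponent is shown to be exactly $2$.
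\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of sets without right angles in a vector space of large dimension over a fixed finite field.

Let $q=p^r$, where $p$ is a prime. Three distinct vectors $x,y,z\in\F_q^n$ form a {\it right angle} at $z$ if
$$\langle x-z,y-z\rangle=0.$$
We write $R(n,q)$ for the maximum size of a subset of $\F_q^n$ in which no three vectors form a right angle.

The bound $R(n,q)\ll q^{(n+2)/3}$ is due to Bennett \cite{Bennett}. For odd $q$, Ge and Shangguan \cite{Ge} discovered that the growth in $n$ is polynomial. They proved $R(n,q)\le\binom{n+q}{q-1}+3$, and Naslund \cite{Naslund} sharpened the lower order terms. Bursics, Matolcsi, Pach and Schrettner \cite{BMPS} disproved the conjecture from \cite{Ge} that $q-1$ is the true exponent. They showed that
\begin{equation}\label{eq-old}
R(n,q)\ll n^{q-2}\qquad\text{and}\qquad R(n,p)\gg n^{\lfloor (p+1)/3\rfloor}
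\end{equation}
for odd prime powers $q$ and odd primes $p$, and left open where the truth lies between these bounds. To our knowledge neither exponent has been improved since.

We improve both of them. Our upper bound holds for every finite field.

\begin{theorem}\label{thm-upper}
Let $q=p^r$ be a prime power, and put
$$D=\begin{cases}\left\lfloor 2r(p-1)/3\right\rfloor & \text{if $p$ is odd,}\\
\left\lfloor 2(r+1)/3\right\rfloor & \text{if $p=2$.}\end{cases}$$
Then
$$R(n,q)\le 3q\binom{rn+D}{D}+1.$$
\end{theorem}

Thus $R(n,q)\ll n^D$, and $D<q-2$ for every odd $q\ge5$. For primes the exponent drops by about a third. In fixed characteristic it is logarithmic in $q$ instead of linear.

Let us turn to lower bounds. For odd $q$, a right angle is a triangle whose squared side lengths satisfy $\alpha+\beta=\gamma$. So one way to avoid right angles is to keep all squared distances in a sum-free set $L$. As noted in \cite{BMPS}, the construction behind \eqref{eq-old} is of this kind. Such a set has $O(n^{|L|})$ elements by the usual polynomial argument, and in $\F_p$ the Cauchy--Davenport theorem gives $|L|\le (p+1)/3$. Hence $\lfloor (p+1)/3\rfloor$ is the best exponent that this approach can give, and it is a natural candidate for the answer. The next theorem shows that it is not the answer.

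\begin{theorem}\label{thm-prime-lower}
Let $p\ge5$ be a prime, and let $k>m\ge1$ be integers with $2k+m\le p$. Then
$$R(n,p)\gg n^{\min(k,\,m+k/2)}.$$
In particular,
$$R(n,p)\gg n^{\lfloor 2p/5\rfloor},$$
and if $p\equiv2\pmod5$, then $R(n,p)\gg n^{\lfloor 2p/5\rfloor+1/2}$.
\end{theorem}

This beats the exponent in \eqref{eq-old} for $p=7$ and for all primes $p\ge13$. The construction starts from the Gram matrix of a random uniform set system and subtracts $m$ matrices with entries $0$ and $1$. The $j$th of them has entry $1$ whenever the two sets share at least $j$ elements, and rarely otherwise, yet its rank over $\F_p$ is only linear in the size of the ground set. After the subtraction the equation $\alpha+\beta=\gamma$ still has solutions among the squared distances, but the triangles realizing them are so rare that they can be deleted.

The same matrices give a lower bound over every finite field.

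\begin{theorem}\label{thm-power-lower}
For every prime power $q=p^r$ we have
$$R(n,q)\gg n^{\frac r2\left\lfloor\frac{2p-1}{3}\right\rfloor}.$$
\end{theorem}

So the exponent has order of magnitude $rp$ for all $q$. Outside characteristics $2$ and $3$, Theorems~\ref{thm-upper} and~\ref{thm-power-lower} locate it within a factor of two:

\begin{corollary}
If $q=p^r$ with $p\ge5$, then
$$n^{r(p-1)/3}\ll R(n,q)\ll n^{2r(p-1)/3}.$$
\end{corollary}

For $q=2,3$ we have $D=1$, which is matched by the standard basis. The exponent $D$ is best possible in three further cases.

\begin{theorem}\label{thm-sharp}
We have $R(n,5)=\Theta(n^2)$. For $q=8$ and $q=9$ there is a constant $C$ such that
$$n^2\exp\big(-C\sqrt{\log n}\big)\ll R(n,q)\ll n^2.$$
\end{theorem}

The table lists the exponents for some small odd $q$. For $q=9$ and $q=25$ the earlier lower bound is the one inherited from the prime field.

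\begin{center}
\medskip
\begin{tabular}{l|ccccccc}
$q$ & 5 & 7 & 9 & 11 & 13 & 17 & 25\\ \hline
earlier lower bound & 2 & 2 & 1 & 4 & 4 & 6 & 2\\
new lower bound & 2 & $5/2$ & $2-o(1)$ & 4 & 5 & $13/2$ & 3\\
new upper bound & 2 & 4 & 2 & 6 & 8 & 10 & 5\\
earlier upper bound & 3 & 5 & 7 & 9 & 11 & 15 & 23
\end{tabular}
\medskip
\end{center}

Our proofs build on several earlier ideas. Ge and Shangguan \cite{Ge} applied the slice rank method to a tensor that is diagonal only after partial diagonals are subtracted; Omar \cite{Omar} developed this idea in general. The removal of self-orthogonal differences by means of a fixed point of the set is taken from \cite{BMPS}. Our observation is that after this removal the tensor of \cite{Ge} can be replaced by a polynomial, whose degree can then be shared among all three variables. Low rank matrices built from equalities between linear forms appear in the work of Bukh \cite{Bukh} and of Rakhmonov and Yip \cite{RY} on matrices with few distinct entries. The deletion method was used for acute sets by Erd\H{o}s and F\"uredi \cite{EF}. The lower bounds for $q=8,9$ rest on the construction of Ruzsa and Szemer\'edi \cite{RSz}. For $q=8$ we use it as a perfect hash family, as in \cite{SG}.

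\section{Notation and preliminaries}

\subsection{Notation.}
The constants implied by $\ll$, $\gg$, $O$ and $\Theta$ may depend on $q$ and on the fixed parameters $k,m,t$, but on nothing else. We write $[n]=\{1,\dots,n\}$, $a_+=\max(a,0)$ and $\Z_4=\Z/4\Z$. The dot product is $\langle x,y\rangle=\sum_i x_iy_i$. The functions $\delta(x,y)$ and $\delta(x,y,z)$ equal $1$ if all their arguments coincide, and $0$ otherwise.

\subsection{Slice rank method.}
The method is Tao's formulation \cite{Tao} of the arguments of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. In characteristic two we shall need it over the ring $\Z_4$.

\begin{lemma}\label{lem-slice}
Let either $\mathcal R$ be a field and $c=1$, or $\mathcal R=\Z_4$ and $c=2$. Let $B$ be a finite set, and suppose that on $B^3$ we have
\begin{equation}\label{eq-slices}
c\,\delta(x,y,z)=\sum_{j=1}^M\big(f_j(x)g_j(y,z)+f_j(y)g'_j(x,z)+f_j(z)g''_j(x,y)\big)
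\end{equation}
with $\mathcal R$-valued functions $f_j,g_j,g'_j,g''_j$. Then $|B|\le3M$.
\end{lemma}

\begin{proof}
For fields this is \cite[Lemma 1]{Tao}. We adapt its proof to $\Z_4$, using the fact that a subgroup of an abelian group with $M$ generators can itself be generated by $M$ elements.

Let $K$ be the group of those $\mu:B\to\Z_4$ for which $\sum_z\mu(z)f_j(z)=0$ for every $j$, and let $\overline K\subseteq\F_2^B$ be its reduction modulo $2$. The group $\Z_4^B/K$ embeds in $\Z_4^M$, so it is generated by $M$ elements. The same then holds for its quotient $\F_2^B/\overline K$, that is, $\dim\overline K\ge|B|-M$. Summing a reduced echelon basis of $\overline K$ and lifting the sum, we find $\mu\in K$ which is odd at $\ell\ge|B|-M$ points.

Multiplying \eqref{eq-slices} by $\mu(z)$ and summing over $z$ gives
$$2\mu(x)\delta(x,y)=\sum_{j=1}^M\big(f_j(x)G_j(y)+G'_j(x)f_j(y)\big)$$
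for some functions $G_j,G'_j$. For each $y$, regard both sides as functions of $x$. The left-hand sides generate a group isomorphic to $(\Z/2\Z)^\ell$. The right-hand sides lie in the group generated by the $2M$ functions $f_j,G'_j$. Therefore $|B|-M\le\ell\le2M$.
\end{proof}

\subsection{Kernels.}
We describe our constructions through their Gram matrices. A function $u:X\times X\to\F_q$ is called an {\it $(M,h)$-kernel} if
$$u(x,y)=\sum_{j=1}^M w_j\,\delta\big(\varphi_j(x),\varphi_j(y)\big),$$
where $w_j\in\F_q$ and each $\varphi_j$ maps $X$ into a set of size $h$. For any function $u$ of two variables we put
$$\theta_u(x,y,z)=u(x,y)-u(x,z)-u(y,z)+u(z,z).$$

\begin{lemma}\label{lem-kernel}
Let $u$ be an $(M,h)$-kernel on a finite set $X$ with $|X|\ge3$. If $\theta_u(x,y,z)\ne0$ for all distinct $x,y,z\in X$, then $R(n,q)\ge|X|$ for every $n\ge2Mh$.
\end{lemma}

\begin{proof}
In a finite field every element is a sum of two squares, so we may write $w_j=\alpha_j^2+\beta_j^2$. Let $v_x\in\F_q^{2Mh}$ consist of two blocks of length $h$ for each $j$. These blocks have $\alpha_j$ and $\beta_j$, respectively, in position $\varphi_j(x)$, and zeros elsewhere. Then $\langle v_x,v_y\rangle=u(x,y)$, and so
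$$\langle v_x-v_z,v_y-v_z\rangle=\theta_u(x,y,z)\ne0$$
for distinct $x,y,z$. Hence the vectors $v_x$ are distinct and form no right angle. For larger $n$ we append zeros.
\end{proof}

\subsection{A probabilistic lemma.}
The following lemma is the main ingredient of Theorems~\ref{thm-prime-lower} and~\ref{thm-power-lower}.

\begin{lemma}\label{lem-random}
Let $p$ be a prime, and let $t\ge1$ and $m\ge0$ be integers. There is a constant $M=M(p,t,m)$ with the following property. For every power $h$ of $p$ and every finite set $X$, there are random symmetric integer-valued functions $a,e$ on $X\times X$, with $a\ge0$ and $0\le e\le m$, such that
$$u=(a-m)_+-e$$
satisfies $u(x,x)=t$ for every $x$ and reduces modulo $p$ to an $(M,h)$-kernel. Moreover, for all distinct $x,y,z\in X$ and every integer $\ell\ge0$,
\begin{align}
\Prob\big(a(x,y)\ge\ell\big)&\ll h^{-\ell},\label{eq-pair}\\
\Prob\big(a(x,z)+a(y,z)+e(x,y)\ge\ell\big)&\ll h^{-\ell},\label{eq-down}\\
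\Prob\big((a(x,y)-m)_++e(x,z)+e(y,z)\ge\ell\big)&\ll h^{-\ell}.\label{eq-up}
\end{align}
\end{lemma}

\begin{proof}
Let $H$ be an $\F_p$-vector space with $h$ elements, and let $T=t+m$. We choose maps $\varphi_1,\dots,\varphi_T:X\to H$, and a map $g_S:H^S\to H$ for each $S\subseteq[T]$ with $1\le|S|\le m$. All of them are chosen independently and uniformly from the set of all maps. Put
$$a(x,y)=\sum_{i=1}^T\delta\big(\varphi_i(x),\varphi_i(y)\big),\qquad \psi_S(x)=g_S\big((\varphi_i(x))_{i\in S}\big).$$
For $j\in[m]$ let $b_j(x,y)=1$ if the $\binom Tj$ vectors
\begin{equation}\label{eq-family}
\psi_S(x)-\psi_S(y)\qquad(S\subseteq[T],\ |S|=j)
\end{equation}
are linearly dependent over $\F_p$, and let $b_j(x,y)=0$ otherwise. If $j\le a(x,y)$, then one of these vectors is zero, and so $b_j(x,y)=1$. Define
$$e_j(x,y)=\begin{cases}b_j(x,y)&\text{if }j>a(x,y),\\0&\text{otherwise,}\end{cases}\qquad e=\sum_{j=1}^me_j.$$
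Then $\sum_jb_j=\min(a,m)+e$, whence
\begin{equation}\label{eq-u}
u=(a-m)_+-e=a-\sum_{j=1}^mb_j.
\end{equation}
In particular, $u(x,x)=T-m=t$.

Let us show that $u$ reduces to a kernel. Consider the space of vectors $\lambda=(\lambda_S)_{|S|=j}$ with entries in $\F_p$, and let $\Lambda_j$ contain exactly one nonzero vector from each of its one-dimensional subspaces. Write $\psi_\lambda=\sum_S\lambda_S\psi_S$, which is a map from $X$ to $H$. If the linear relations among the vectors \eqref{eq-family} form a space of dimension $\nu$, then $\psi_\lambda(x)=\psi_\lambda(y)$ holds for exactly $(p^\nu-1)/(p-1)$ elements $\lambda\in\Lambda_j$. This number is $0$ for $\nu=0$, and it is congruent to $1$ modulo $p$ for $\nu\ge1$. Thus
$$b_j(x,y)\equiv\sum_{\lambda\in\Lambda_j}\delta\big(\psi_\lambda(x),\psi_\lambda(y)\big)\pmod p.$$
By \eqref{eq-u}, $u$ reduces to an $(M,h)$-kernel with $M=T+\sum_j|\Lambda_j|$.

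It remains to prove the three estimates. Fix distinct $x,y,z$. The $2T$ events $\varphi_i(x)=\varphi_i(z)$ and $\varphi_i(y)=\varphi_i(z)$ are mutually independent, and each has probability $1/h$. Therefore
\begin{equation}\label{eq-moment-a}
\E\,h^{a(x,z)+a(y,z)}\le4^T,\qquad\text{and similarly}\qquad\E\,h^{a(x,y)}\le2^T.
\end{equation}

Now condition on $\varphi_1,\dots,\varphi_T$, and write $\E'$ for the conditional expectation. The functions $e_1,\dots,e_m$ become independent, because they involve disjoint sets of the maps $g_S$.

Suppose that $j>a(x,y)$. For every $S$ of size $j$, the values $\psi_S(x)$ and $\psi_S(y)$ are then values of $g_S$ at two different points. So the vectors \eqref{eq-family} are independent and uniform in $H$. Each $\lambda\in\Lambda_j$ is a relation among them with probability $1/h$, and hence $b_j(x,y)=1$ with probability at most $M/h$. It follows that, for every $j$,
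\begin{equation}\label{eq-one-edge}
\E'h^{e_j(x,y)}\le1+M.
\end{equation}
The same holds for the pairs $x,z$ and $y,z$.

Next, we claim that $e_j(x,z)$ and $e_j(y,z)$ are conditionally independent if $j>a(x,y)$. This is clear if $j\le a(x,z)$ or $j\le a(y,z)$, since then one of them is identically zero. Otherwise, for every $S$ of size $j$, the values $\psi_S(x),\psi_S(y),\psi_S(z)$ are values of $g_S$ at three different points. Then all the differences $\psi_S(x)-\psi_S(z)$ and $\psi_S(y)-\psi_S(z)$ are mutually independent, which proves the claim. Together with \eqref{eq-one-edge} and the trivial bound $h^{e_j}\le h$, this gives
$$\E'h^{e_j(x,z)+e_j(y,z)}\le\begin{cases}(1+M)^2&\text{if }j>a(x,y),\\(1+M)h&\text{if }j\le a(x,y).\end{cases}$$
Taking products over $j$, we obtain
$$\E'h^{e(x,y)}\ll1\qquad\text{and}\qquad\E'h^{e(x,z)+e(y,z)}\ll h^{\min(a(x,y),m)}.$$
Since $(a-m)_++\min(a,m)=a$, these bounds and \eqref{eq-moment-a} show that $\E\,h^Y\ll1$ for each of the three random variables $Y$ in \eqref{eq-pair}--\eqref{eq-up}. Markov's inequality finishes the proof.
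\end{proof}

For the integer-valued function $u$ of Lemma~\ref{lem-random}, the definition of $\theta_u$ gives
\begin{align}
\theta_u(x,y,z)&\ge t-(a(x,z)-m)_+-(a(y,z)-m)_+-e(x,y),\label{eq-theta-low}\\
\theta_u(x,y,z)&\le t+(a(x,y)-m)_++e(x,z)+e(y,z).\label{eq-theta-high}
\end{align}

\subsection{Behrend sets.}
Finally, we recall Behrend's construction \cite{Behrend} in the form that we need.

\begin{lemma}\label{lem-Behrend}
For large $N$ there is a set $Z\subseteq\{0,\dots,N-1\}$ of size at least $N\exp(-O(\sqrt{\log N}))$ in which each of the equations $\beta_1+\beta_2=2\beta_3$ and $\beta_1+2\beta_2=3\beta_3$ implies $\beta_1=\beta_2=\beta_3$.
\end{lemma}

\begin{proof}
Let $s=\lfloor\sqrt{\log N}\rfloor$ and $d=\lfloor N^{1/s}/3\rfloor$. Consider the integers that have $s$ digits in base $3d$, all smaller than $d$. At least $d^s/(sd^2)$ of them have the same sum of squares of digits; let these form $Z$. No carrying occurs in either equation, so a solution in $Z$ is also a solution for the digit vectors. These vectors lie on a sphere, so by strict convexity they coincide.
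\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $A\subseteq\F_q^n$ be a nonempty set with no right angle. After a translation we may assume that $0\in A$. For a suitable $\beta\in\F_q$ the set
$$B=\{x\in A\setminus\{0\}:\langle x,x\rangle=\beta\}$$
has at least $(|A|-1)/q$ elements. It is enough to prove that $|B|\le3\binom{rn+D}{D}$.

Write $\theta=\theta(x,y,z)=\langle x-z,y-z\rangle$. On $B^3$ this function is nonzero if $x,y,z$ are distinct, and it is zero if $x=z$ or $y=z$. In the remaining case $x=y\ne z$ we have
\begin{equation}\label{eq-degenerate}
\theta(x,x,z)=2\beta-2\langle x,z\rangle=2\langle0-z,x-z\rangle.
\end{equation}

\medskip

Assume first that $q$ is odd. The right-hand side of \eqref{eq-degenerate} is nonzero, because $0,x,z$ are distinct elements of $A$. So on $B^3$ the function $\theta$ vanishes exactly when $x=z$ or $y=z$. By inclusion--exclusion,
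\begin{equation}\label{eq-odd}
\delta(x,y,z)=\delta(x,z)+\delta(y,z)-1+\theta^{q-1}\qquad\text{on }B^3.
\end{equation}
Since $q-1=(p-1)(1+p+\dots+p^{r-1})$, we have
$$\theta^{q-1}=\prod_{j=0}^{r-1}\left(\sum_{i=1}^n\big(x_i^{p^j}-z_i^{p^j}\big)\big(y_i^{p^j}-z_i^{p^j}\big)\right)^{p-1}.$$
We treat the $rn$ functions $x_i^{p^j}$ as separate variables, and do the same for $y$ and $z$. Then $\theta^{q-1}$ is a polynomial of total degree at most $2r(p-1)$ in three groups of $rn$ variables. Each of its monomials has degree at most $D$ in at least one of the three groups.

Let $f_1,\dots,f_M$ be the monomials of degree at most $D$ in $rn$ variables, so that $M=\binom{rn+D}{D}$. Collecting terms, we can write $\theta^{q-1}$ in the form of the right-hand side of \eqref{eq-slices}. Each of the other three terms on the right of \eqref{eq-odd} is independent of one of $x,y,z$, so it can be absorbed into a term where $f_j$ is the constant monomial. Lemma~\ref{lem-slice} gives $|B|\le3M$.

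\medskip

Now let $q=2^r$. This time \eqref{eq-degenerate} is zero, so on $B^3$ the function $\theta$ vanishes exactly when $x,y,z$ are not all distinct. If $I$ denotes the integer-valued indicator of $\theta=0$, then
\begin{equation}\label{eq-even}
2\delta(x,y,z)=\delta(x,y)+\delta(y,z)+\delta(x,z)-I\qquad\text{on }B^3.
\end{equation}

Fix a basis of $\F_q$ over $\F_2$. It describes every vector of $\F_q^n$ by $rn$ bits, which we regard as the integers $0$ and $1$. For $j\in[r]$, the $j$th coordinate of $\theta$ is, modulo $2$, a sum of monomials of degree two in the bits of $x,y,z$. Let $\sigma_j$ be the same sum computed in $\Z$. As the monomials take only the values $0$ and $1$, the function $\binom{\sigma_j}{2}$ is their second elementary symmetric polynomial. So it is given by an integer polynomial of degree at most $4$.

For an integer $\sigma$, the number $1-\sigma+2\binom\sigma2=(\sigma-1)^2$ is congruent modulo $4$ to $1$ if $\sigma$ is even and to $0$ if $\sigma$ is odd. Therefore
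$$I\equiv\prod_{j=1}^r\left((1-\sigma_j)+2\binom{\sigma_j}{2}\right)\pmod4.$$
When the product is expanded, all terms containing two or more factors $2\binom{\sigma_j}{2}$ vanish modulo $4$. The other terms have degree at most $2(r-1)+4=2(r+1)$. Once more, every monomial has degree at most $D$ in one of the three groups of $rn$ variables. As in the odd case, \eqref{eq-even} takes the form \eqref{eq-slices} with $M=\binom{rn+D}{D}$, now over $\Z_4$. Lemma~\ref{lem-slice} gives $|B|\le3M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-prime-lower}]
Let $\kappa=\min(k,m+k/2)$ and let $n$ be large. We use Lemma~\ref{lem-random} with $t=k$. Let $h$ be the largest power of $p$ with $2Mh\le n$, so that $h\gg n$. Let $X$ have $\lfloor\varepsilon h^\kappa\rfloor$ elements, where $\varepsilon>0$ is a small constant.

Call a pair of distinct elements $x,y$ {\it bad} if $a(x,y)\ge k$. Call an ordered triple of distinct elements $x,y,z$ {\it bad} if
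$$a(x,z)+a(y,z)+e(x,y)\ge k+2m.$$
By \eqref{eq-pair} and \eqref{eq-down}, the expected number of bad pairs and triples is
$$\ll|X|^2h^{-k}+|X|^3h^{-k-2m}\le(\varepsilon+\varepsilon^2)|X|.$$
If $\varepsilon$ is small enough, then for some outcome there are at most $|X|/2$ of them. We fix such an outcome and delete one element from each bad pair and triple. The remaining set $X'$ has size $\gg n^\kappa$.

We claim that $0<\theta_u(x,y,z)<p$ for all distinct $x,y,z\in X'$. Since $k>m$ and no pair is bad, we have $(a-m)_+\le k-1-m$ for all three pairs. So \eqref{eq-theta-high} gives
$$\theta_u(x,y,z)\le k+(k-1-m)+2m=2k+m-1<p.$$
For the lower estimate we use \eqref{eq-theta-low}. If at most one of $a(x,z)$ and $a(y,z)$ exceeds $m$, then
$$\theta_u(x,y,z)\ge k-(k-1-m)-m=1.$$
If both of them exceed $m$, then
$$\theta_u(x,y,z)\ge k+2m-\big(a(x,z)+a(y,z)+e(x,y)\big)\ge1,$$
because the triple is not bad. This proves the claim, and Lemma~\ref{lem-kernel} yields $R(n,p)\ge|X'|\gg n^\kappa$.

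To get the exponent $\lfloor2p/5\rfloor$, take $k=\lfloor2p/5\rfloor$ and $m=\lceil k/2\rceil$. Then $k\ge2$, so $m<k$. Also $2k+m=\lceil5k/2\rceil\le p$ and $\kappa=k$. If $p=5\ell+2$, take $k=2\ell+1$ and $m=\ell$ instead. Then $2k+m=p$ and $\kappa=2\ell+1/2=\lfloor2p/5\rfloor+1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-power-lower}]
We use Lemma~\ref{lem-random} with $m=\lfloor(p-1)/3\rfloor$ and $t=m+1$. Checking the residues of $p$ modulo $3$ shows that
$$\gamma:=\min(2m+1,\,p-m-1)=\left\lfloor\frac{2p-1}{3}\right\rfloor.$$

Let $x,y,z$ be distinct, and suppose that $p$ divides $\theta_u(x,y,z)$. Then $\theta_u\le0$ or $\theta_u\ge p$. In the first case \eqref{eq-theta-low} gives
$$(a(x,z)-m)_++(a(y,z)-m)_++e(x,y)\ge m+1.$$
As $e\le m$, at least one of $a(x,z)$ and $a(y,z)$ exceeds $m$, and consequently
$$a(x,z)+a(y,z)+e(x,y)\ge2m+1.$$
In the second case \eqref{eq-theta-high} gives
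$$(a(x,y)-m)_++e(x,z)+e(y,z)\ge p-m-1.$$
By \eqref{eq-down} and \eqref{eq-up}, the probability that $p$ divides $\theta_u(x,y,z)$ is therefore $O(h^{-\gamma})$.

Now take independent copies $u_1,\dots,u_r$ of $u$, reduced modulo $p$, and a basis $\omega_1,\dots,\omega_r$ of $\F_q$ over $\F_p$. Then $U=\sum_j\omega_ju_j$ is an $(rM,h)$-kernel. The value $\theta_U(x,y,z)$ is zero only if every $\theta_{u_j}(x,y,z)$ is zero in $\F_p$, and this has probability $O(h^{-r\gamma})$.

For large $n$, let $h$ be the largest power of $p$ with $2rMh\le n$, and let $|X|=\lfloor\varepsilon h^{r\gamma/2}\rfloor$. The expected number of ordered triples of distinct elements with $\theta_U=0$ is $O(\varepsilon^2|X|)$. For a small constant $\varepsilon$ and a suitable outcome, we can destroy all such triples by deleting at most half of $X$. Lemma~\ref{lem-kernel} then gives $R(n,q)\gg n^{r\gamma/2}$.
\end{proof}

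\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
For $q=5,8,9$ we have $D=2$, so the upper bounds follow from Theorem~\ref{thm-upper}. The lower bound for $q=5$ is contained in \eqref{eq-old}, and also in Theorem~\ref{thm-prime-lower}.

For $q=8,9$, let $N=\lfloor n/32\rfloor$, take $Z$ from Lemma~\ref{lem-Behrend}, and put $X=[N]\times Z$. For $j=0,1,2,3$ define $\varphi_j:X\to[4N]$ by $\varphi_j(\alpha,\beta)=\alpha+j\beta$. We say that two elements {\it agree at} $j$ if $\varphi_j$ takes the same value on them. Two distinct elements agree at no more than one index. We also have the following property:
\begin{itemize}
\item[$(*)$] If each pair among three distinct elements agrees at some index, then the three indices are equal.
\end{itemize}
Indeed, if two of the indices are equal, then by transitivity so is the third. Otherwise we can name the elements $(\alpha_1,\beta_1)$, $(\alpha_2,\beta_2)$, $(\alpha_3,\beta_3)$ in such a way that
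$$\alpha_1+i\beta_1=\alpha_2+i\beta_2,\qquad\alpha_2+j\beta_2=\alpha_3+j\beta_3,\qquad\alpha_3+\ell\beta_3=\alpha_1+\ell\beta_1$$
with $0\le i<j<\ell\le3$. Adding these equations gives $(j-i)\beta_2+(\ell-j)\beta_3=(\ell-i)\beta_1$. By the choice of $Z$ we get $\beta_1=\beta_2=\beta_3$. Then the three elements coincide, a contradiction.

By Lemma~\ref{lem-kernel}, it suffices to find weights $w_0,\dots,w_3\in\F_q$ such that the $(4,4N)$-kernel $u(x,y)=\sum_jw_j\delta(\varphi_j(x),\varphi_j(y))$ has $\theta_u\ne0$ on all triples of distinct elements.

For $q=8$, let $w_0,w_1,w_2$ be a basis of $\F_8$ over $\F_2$, and let $w_3=0$. For $j\le2$, the coefficient of $w_j$ in $\theta_u(x,y,z)$ is $1$ if $\varphi_j(x),\varphi_j(y),\varphi_j(z)$ are distinct, and $0$ otherwise. So $\theta_u(x,y,z)=0$ would mean that at each of the indices $0,1,2$ some pair among $x,y,z$ agrees. These three pairs would be different, contradicting $(*)$.

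For $q=9$, take $\iota\in\F_9$ with $\iota^2=-1$, and let $w_0=w_1=1+\iota$ and $w_2=w_3=1-\iota$. Then $u(z,z)=1$. With $d=1-u$ we have
$$\theta_u(x,y,z)=d(x,z)+d(y,z)-d(x,y).$$
For distinct $x,y$, the value $d(x,y)$ is $1$ if they agree nowhere, $-\iota$ if they agree at $0$ or $1$, and $\iota$ if they agree at $2$ or $3$. The only ways to write an element of $\{1,\iota,-\iota\}$ as a sum of two elements of this set are $-\iota=\iota+\iota$ and $\iota=(-\iota)+(-\iota)$. Thus $\theta_u(x,y,z)=0$ would force all three pairs to agree somewhere, but not all at the same index. This again contradicts $(*)$.
\end{proof}

\section{Concluding remarks}

Our results do not determine the exponent of $R(n,p)$ for any prime $p\ge7$. For large $p$ it lies between roughly $2p/5$ and $2p/3$, and we do not know whether either constant is the correct one. The first open prime case is
$$n^{5/2}\ll R(n,7)\ll n^4.$$
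For $q=8,9$ the exponent is known, but we do not know whether $R(n,q)=o(n^2)$.

The set constructed for the exponent $k=\lfloor2p/5\rfloor$ has at most $k$ different squared distances, all nonzero. Up to a constant factor it is therefore as large as any set with so few distances can be. For example, when $p=13$ it has $\Theta(n^5)$ elements, and its squared distances are $2d$ with $d\in\{4,5,6,7,8\}$. Right angles could arise only from the relation $4+4=8$, and the corresponding triangles are among the deleted ones. A larger exponent requires more distances, and hence more such relations to be avoided. It would be interesting to know how far this can be pushed, and in particular whether $R(n,p)\ll n^{p/2}$ holds for every prime $p$.

\end{document}
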